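# Uniqueness and robustness of the critical point in holographic models for thermal and dense QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Einstein-Maxwell-dilaton (EMD) models fitted to different lattice data give nearly the same QCD critical endpoint (CEP). The evidence for this robustness comes from numerical fits within particular parameterizations. We treat the problem analytically, for general smooth scalar potentials and gauge couplings that describe a crossover at zero density. For every operator dimension $2<\Delta<4$, we prove that the entropy density and baryon number susceptibility at $\mu_B=0$ determine the model over the field range they probe. They therefore determine any CEP in that range, and data below a threshold temperature have no effect on it. For $\Delta=3$ and an even potential, we derive the exact linear response of the CEP to these data. The response to the entropy density at temperature $T$ falls at least as fast as $T^{-7/4}$, and the response to the susceptibility at least as fast as $T^{-3}$. The only high-temperature quantity that can escape this suppression is the limiting value of $s/T^3$.

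## 1 Introduction

Whether the QCD crossover ends at a critical point is a central question for heavy ion physics. Lattice QCD gives the equation of state at vanishing baryon chemical potential, but the sign problem blocks direct access to the region where the CEP is expected. A prediction based on lattice input is thus an extrapolation, and one needs to know how it depends on that input.

Holography provides a widely used extrapolation [2, 3]. The potential $V(\phi)$ and gauge coupling $Z(\phi)$ of an EMD theory are adjusted to the entropy density $s(T)$ and the susceptibility $\chi_2^B(T)$. The charged black holes of the same theory then give the phase diagram. Fu, He, Li and Li [1] fitted the Wuppertal-Budapest data and found $(T_c,\mu_c)=(109,552)$ MeV. The same parameterization fitted to the HotQCD data had given $(105,555)$ MeV [4]. Since the two data sets differ mainly at high temperature, they concluded that the CEP is insensitive to this difference.

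Hippert et al. [5] found overlapping Bayesian regions for two parameterizations, and inferred that the data control the CEP regardless of the functional forms. Further Bayesian and neural-network calibrations have followed [6, 7, 8]. The underlying inverse problem was attacked with neural networks by Bea et al. [9]. Buchel [10] extracted low-order Taylor coefficients of $V$ from the high-temperature expansion, and found that a network reproducing the thermodynamics need not reproduce $V$ accurately. A recent review lists non-uniqueness as a central difficulty of holographic reconstruction [11]. We know of no proof that the zero-density data determine the model, and of no bound on the sensitivity of the CEP to them.

In this work we supply both, with no ansatz for $V$ or $Z$. Theorem 1 is a fully nonlinear uniqueness theorem. It shows that, for exact data, the independence of functional form inferred in [5] is exact. Theorem 2 extends the comparison of two data sets in [1] to arbitrary first-order changes of the data. It bounds the rate at which high temperatures decouple and isolates the one quantity that need not decouple.

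Section 2 sets up the model and a first-law identity. Section 3 proves uniqueness. Section 4 derives the response of the CEP, using two kernel estimates that are proved in Section 5. Section 6 discusses consequences and limitations.

## 2 Holographic setup

We use the action of [1],
$$
S=\frac1{2\kappa_N^2}\int d^5x\sqrt{-g}\Big[\mathcal R-\tfrac12(\nabla\phi)^2-\tfrac14Z(\phi)F_{\mu\nu}F^{\mu\nu}-V(\phi)\Big]+S_\partial ,
$$
and the ansatz
$$
ds^2=-r^2FN^2dt^2+\frac{dr^2}{r^2F}+r^2d\mathbf x^2,\qquad \phi=\phi(r),\qquad A=A_t(r)\,dt .
$$
Here $F=A_t=0$ at the horizon $r_h$, and $F,N\to1$ at infinity. Put $W=1/Z$, $Q=q^2/(2r^6)$ and $U=V+QW$, where $q$ is the electric flux. The field equations are
$$
N'=\frac r6\phi'^2N,\quad (r^4NF)'=-\frac{r^3N}{3}U,\quad (r^5NF\phi')'=r^3N\partial_\phi U,\quad A_t'=\frac{qNW}{r^3}. \tag{2.1}
$$
Primes on $V$ and $W$ will denote $\phi$-derivatives. The thermodynamic quantities are
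$$
s=\frac{2\pi r_h^3}{\kappa_N^2},\qquad T=\frac{r^2NF'}{4\pi}\Big|_{r_h},\qquad n=\frac q{2\kappa_N^2},\qquad \mu\equiv\mu_B=A_t(\infty),
$$
and $d\epsilon=T\,ds+\mu\,dn$. At zero density, $\chi=T^2\chi_2^B$ obeys
$$
\frac1\chi=2\kappa_N^2\int_{r_h}^\infty\frac{NW}{r^3}\,dr. \tag{2.2}
$$

Let $\nu=4-\Delta\in(0,2)$. We call a model $(\kappa_N,\phi_s,V,Z)$ **admissible** on $[0,\bar\phi]$ if the following hold.

1. $V$ and $Z$ are smooth, $Z>0$, $V'<0$ for $\phi>0$, and $V=-12-\frac12\nu(4-\nu)\phi^2+O(\phi^3)$.
2. Each horizon value $\phi_h\in(0,\bar\phi]$ gives a neutral black hole with $\phi>0$ and $\phi\sim\phi_sr^{-\nu}$, where the source $\phi_s>0$ is fixed.
3. Along this branch, $ds/d\phi_h<0$ and $dT/d\phi_h<0$.

Thus the neutral branch describes a crossover. The **data** of the model are $s(T)$ and $\chi_2^B(T)$ on this branch. Constants $C$ below may depend on the model but not on $\phi_h$.

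### 2.1 The dilaton as radial coordinate

Define
$$
\rho=-\ln\phi,\qquad \tau=-\ln\phi_h,\qquad \sigma=\rho-\tau,\qquad \zeta=\frac{d\ln r}{d\rho},\qquad \omega=\frac Q\phi .
$$
By (2.1), $\phi$ is monotonic on neutral black holes. It is also monotonic near the boundary of charged ones. With a dot for $d/d\rho$, the equations become autonomous:
$$
\begin{gathered}
\dot\phi=-\phi,\qquad \dot\omega=(1-6\zeta)\omega,\qquad \dot F=-\zeta\Big(4F+\frac U3\Big)-\frac{\phi^2F}{6\zeta},\\
\frac{\dot\zeta}{\zeta}=-1+\frac\zeta F\Big[\zeta\Big(\frac{V'}\phi+\omega W'\Big)-\frac U3\Big].
\end{gathered}\tag{2.3}
$$
The boundary is the attracting fixed point $(\phi,\zeta,F,\omega)=(0,1/\nu,1,0)$. Its linearization is triangular, with decay rates $1$, $4/\nu-2$, $4/\nu$ and $6/\nu-1$.

To any black hole with $\phi>0$ we attach two measures $k,j$ on the $\rho$-line:
$$
\langle k,h\rangle=\int_{r_h}^\infty r^3N\,h(\rho(r))\,dr,\qquad \langle j,h\rangle=\int_{r_h}^\infty r^3NQ\,h(\rho(r))\,dr .
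$$
This definition does not require monotonicity. For a monotonic profile, and always at large $\rho$, we have $j=Qk$ and
$$
k=r^4N\zeta=(\phi_se^{\rho})^{4/\nu}\,\zeta\,\exp\Big\{-\int_\rho^\infty\Big[4\zeta-\frac4\nu+\frac{\phi^2}{6\zeta}\Big]d\rho'\Big\}. \tag{2.4}
$$
We label nearly neutral black holes by $\tau$ and the horizon value $\omega_h$, and write $\partial_\omega$ for $\partial/\partial\omega_h$ at $\omega_h=0$. The neutral density is $k(\rho,\tau)$, which vanishes for $\rho<\tau$.

**Lemma 1.** *The functions $\zeta$, $F$ and $e^{-4\tau/\nu}k$ are smooth in $(\sigma,\phi_h,\omega_h)$ up to $\sigma=0$ and $\phi_h=0$. For $\rho>\tau$ and $\omega_h=0$,*
$$
C^{-1}\le e^{-4\rho/\nu}k\le C,\qquad |\partial k|\le Ce^{4\tau/\nu}e^{2\sigma}, \tag{2.5}
$$
*where $\partial$ is any derivative of positive order in $(\tau,\omega_h)$ at fixed $\rho$. In a smooth family of charged black holes, likewise $\partial k=O(e^{2\rho})$ at large $\rho$.*

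*Proof.* Write $\phi=\phi_hu$ and integrate (2.1) outward from the horizon in the variable $r/r_h$. The resulting integral equations are a contraction near the horizon. Their coefficients, including $V'(\phi_hu)/\phi_h$ and $Q/\phi_h=\omega_h(r_h/r)^6$, are smooth up to $\phi_h=0$. Hence so are the solutions.

Away from the horizon, use (2.3). The neutral trajectories with $0\le\phi_h\le\bar\phi$ form a compact family and all tend to the fixed point (for $\phi_h=0$ see (2.6) below). The convergence is therefore uniform and exponential. A parameter derivative at fixed $\rho$ leaves $\phi$ unchanged, so it decays at the slowest of the other three rates, $4/\nu-2$. Substitution in (2.4) gives (2.5). ∎

At $\phi_h=0$ the scalar is a probe on AdS-Schwarzschild. With $X=(r/r_h)^4$ and $\alpha=\nu/4$, Euler's integral gives
$$
u=e^{-\sigma}={}_2F_1(\alpha,1-\alpha;1;1-X)=\int_0^1[1+\xi(X-1)]^{-\alpha}\,dm(\xi), \tag{2.6}
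$$
where $dm\propto\xi^{-\alpha}(1-\xi)^{\alpha-1}d\xi$ is a probability measure. Two consequences are
$$
\zeta\ge\frac1\nu,\qquad \ddot X-\frac4\nu\dot X\ge0. \tag{2.7}
$$
The first follows from $\xi X\le1+\xi(X-1)$, which gives $-Xu_X\le\alpha u$. For the second, $e^{4\sigma/\nu}=u^{-1/\alpha}$ is a power mean, of order $-\alpha<1$, of affine functions of $X$. It is therefore concave in $X$, and it is increasing. So $X$ is a convex function of $e^{4\sigma/\nu}$, which is the claim.

### 2.2 Variation of the thermodynamics

Consider a smooth family of models with parameter $\theta$ and with $\kappa_N,\nu$ fixed, and let $\delta=\partial_\theta$. Then $\delta V=O(\phi^3)$. Define the linear functional
$$
\Lambda(k,j)=\langle k,\delta V\rangle+\langle j,\delta W\rangle-\nu(2-\nu)\,\delta\ln\phi_s\,\lim_{\rho\to\infty}e^{-2\rho}k .
$$
The next lemma is the familiar first-order variation of the on-shell action (cf. [12]), in a form that needs no counterterms.

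**Lemma 2.** *Let $\delta\epsilon$, $\delta T$, $\delta\mu$ be taken at fixed $(s,n)$, and let $\partial$ be a derivative along the space of states. Then*
$$
\partial\,\delta\epsilon=\delta T\,\partial s+\delta\mu\,\partial n=\frac1{2\kappa_N^2}\Lambda(\partial k,\partial j). \tag{2.8}
$$

*Proof.* Let $d$ be the exterior derivative in $(s,n,\theta)$ at fixed $r$, and set $\Theta=-r^4N(3\,dF+rF\phi'\,d\phi)$. Linearizing the equation for $F$ and using the scalar equation gives
$$
\Theta'=r^3N\big[W\,dQ+(\delta V+Q\,\delta W)\,d\theta\big].
$$
At the horizon, $\Theta=2\kappa_N^2T\,ds$. Hence
$$
\Theta(r)=2\kappa_N^2(T\,ds+A_t\,dn)+d\theta\int_{r_h}^rr^3N(\delta V+Q\,\delta W)\,dr .
$$
Apply $d$, evaluate on the pair $(\partial,\delta)$, and let $r\to\infty$. With $\phi_v$ the normalizable coefficient of $\phi$, the falloffs are
$$
\partial\phi\simeq\partial\phi_v\,r^{\nu-4},\quad \partial F,\partial N=O(r^{-4}),\quad \delta\phi=\delta\phi_sr^{-\nu}+o(r^{-\nu}),\quad \delta F,\delta N\to0 .
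$$
They give $d\Theta(\partial,\delta)\to(4-2\nu)\,\partial\phi_v\,\delta\phi_s$ and $e^{-2\rho}\partial k\to2\phi_s\partial\phi_v/\nu$. Replacing the cutoff at fixed $r$ by one at fixed $\rho$ changes the differentiated integral by $O(r^{-\nu})$. This yields (2.8). ∎

The metric and scalar depend smoothly on $n^2$. So (2.8) also holds for $\partial=\partial_\omega$, with $\delta\mu\,\partial n$ read as $\frac12\delta(1/\chi)\,\partial_\omega(n^2)$.

## 3 Parameter fixing at zero density

**Theorem 1.** *Suppose two admissible models have the same $s(T)$ and $\chi_2^B(T)$ for all $T\ge T_0$. Then they have the same $\kappa_N$, $\Delta$ and $\phi_s$, and the same $V$ and $Z$ on $[0,\phi_h(T_0)]$. In particular, they share all charged black holes whose dilaton stays in this interval, with the same $T,\mu,s,n$.*

No analyticity is assumed, so the theorem does not reduce to matching Taylor coefficients.

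*Proof.* **Step 1: the constants.** From (2.1), $\pi T/r_h=-N(r_h)V(\phi_h)/12$. Therefore
$$
\frac s{T^3}=s_\infty\big[1-3c_\nu\phi_h^2+o(\phi_h^2)\big],\qquad s_\infty=\frac{2\pi^4}{\kappa_N^2},\qquad c_\nu=\frac{\nu(4-\nu)}{24}-\frac16\int_0^\infty\frac{e^{-2\sigma}}\zeta\,d\sigma ,
$$
with $\zeta$ taken from the probe solution. This is the universal correction of [13]. By (2.7), $c_\nu\ge\nu(2-\nu)/24>0$. By (2.6), $\phi_hT^\nu/\phi_s$ tends to a positive constant depending only on $\nu$. So the limit of $s/T^3$ fixes $\kappa_N$, the power of the correction fixes $\nu$, and its coefficient fixes $\phi_s$.

**Step 2: an equation for the difference of the potentials.** Let $h(\rho)=(V_1-V_0)(e^{-\rho})$, which is $O(e^{-3\rho})$. Let $\tau_0$ correspond to $T_0$ in model 0. Define
$$
\rho_1=\inf\{\rho: h=0\text{ on }[\rho,\infty)\},
$$
with $\rho_1=\infty$ if the set is empty. Suppose that $\rho_1>\tau_0$, and let $\tau$ approach $\rho_1$ from below.

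On the relevant field range, $V_\theta=V_0+\theta(V_1-V_0)$ is then a small perturbation of $V_0$ in (2.3). So for $0\le\theta\le1$ its neutral black holes exist and satisfy Lemma 1 uniformly, and $\partial_\tau\ln s_\theta$ is bounded below by a positive constant. Put $s=\max_\theta s_\theta(\tau)$, and define $\tau_\theta\ge\tau$ by $s_\theta(\tau_\theta)=s$. Lemma 2 gives
$$
\partial_\theta T\big|_s=-\frac{k(\tau_\theta,\tau_\theta)}{2\kappa_N^2\,\partial_\tau s_\theta}\Big[h(\tau_\theta)+\int_0^\infty B_\theta(\sigma)\,h(\tau_\theta+\sigma)\,d\sigma\Big], \tag{3.1}
$$
where $B_\theta(\sigma)=-(\partial_\tau k)(\tau_\theta+\sigma,\tau_\theta)/k(\tau_\theta,\tau_\theta)$. The two models have the same temperature at entropy density $s$. Hence a positively weighted average over $\theta$ of the bracket in (3.1) vanishes.

By (2.5), $|B_\theta|\le C_0e^{2\sigma}$. In the probe limit $k\propto e^{4\tau/\nu}\dot X(\sigma)$, so (2.7) gives
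$$
B_\theta\to B_\infty=\frac{\ddot X-(4/\nu)\dot X}{\dot X(0)}\ge0\qquad(\tau\to\infty).
$$

We also need to control the displacement $\tau_\theta-\tau$. Take $p\ge3$ with $h=O(e^{-p\rho})$, and set
$$
\|h\|_\tau=\sup_{\rho\ge\tau}e^{p(\rho-\tau)}|h(\rho)| .
$$
As $\tau\uparrow\rho_1$, the norms of $h$, $\dot h$ and $\ddot h$ are all $o(e^{-2\tau})$. For finite $\rho_1$ this is because $h$ vanishes there to all orders. The $\theta$-derivative of (2.3) has sources proportional to $h$ and $e^{2\rho}\dot h$. Integrating it as in Lemma 1 bounds $\partial_\theta\ln s_\theta$, and gives
$$
0\le\tau_\theta-\tau\le Ce^{2\tau}\big(\|h\|_\tau+\|\dot h\|_\tau\big)\to0 .
$$
This estimate loses a derivative, which we recover by interpolation (a standard device in inverse problems, cf. [14]). Landau's inequality on half-lines gives $\|\dot h\|_\tau^2\le4\|h\|_\tau\|\ddot h\|_\tau$. Hence
$$
|h(\tau_\theta)-h(\tau)|\le Ce^{2\tau}\|\dot h\|_\tau\big(\|h\|_\tau+\|\dot h\|_\tau\big)=o(1)\,\|h\|_\tau . \tag{3.2}
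$$

**Step 3: the potential.** Suppose first that $V_1-V_0$ has a nonzero Taylor coefficient at $\phi=0$. Then $\rho_1=\infty$ and $h\sim c\,e^{-p\rho}$, with $c\neq0$ and $p\ge3$. Divide the averaged bracket by $c\,e^{-p\tau}$ and let $\tau\to\infty$. Dominated convergence gives
$$
1+\int_0^\infty B_\infty e^{-p\sigma}d\sigma=0,
$$
which contradicts $B_\infty\ge0$.

Otherwise $p$ can be chosen freely, and we take $p=2+2C_0$, enlarging $C_0$ if necessary. The averaged bracket and (3.2) give $|h(\tau)|\le\frac34\|h\|_\tau$ for all $\tau$ in some interval $[\tau_1,\rho_1)$. Multiplying by $e^{p(\tau-\tau_1)}$ and taking the supremum gives $\|h\|_{\tau_1}\le\frac34\|h\|_{\tau_1}$. So $h=0$ on $[\tau_1,\infty)$, contrary to the definition of $\rho_1$.

Thus $V_0=V_1$ on $[0,\phi_h(T_0)]$.

**Step 4: the gauge coupling.** The neutral geometries now coincide. By (2.2), the difference $w=W_1-W_0$ satisfies
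$$
\int_\tau^\infty r^{-6}k\,w\,d\rho=0\qquad\text{for all }\tau\ge\tau_0 .
$$
The weight is positive, so $w$ cannot have a fixed sign near $\phi=0$. All its Taylor coefficients therefore vanish, and $\|w\|_\tau$ is finite for every $p$. Differentiating in $\tau$ and using Lemma 1 gives
$$
|w(\tau)|\le C\int_\tau^\infty|w|\,d\rho\le\frac Cp\|w\|_\tau .
$$
For $p>C$ this forces $w=0$. The last assertion of the theorem follows because the equations (2.1) are now the same in both models. ∎

## 4 CEP at finite $\mu_B$ and its response to the data

Consider a family of charged black holes smoothly parameterized by $(s,n)$, with $(\partial\mu/\partial n)_s>0$. We assume that it has no static zero mode at fixed $(s,n,\phi_s)$, so that it deforms smoothly with the model. Regard $T$ as a function of $(s,\mu)$. A **nondegenerate CEP** is a point where
$$
T_s=T_{ss}=0,\qquad T_{sss}>0,\qquad T_{s\mu}\ne0. \tag{4.1}
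$$
This is the ordinary cusp. It has mean-field exponents, as found numerically in [1, 3].

Suppose that the critical black hole has $0<\phi<\bar\phi$. Let $T_*$ be the temperature of the *neutral* black hole whose horizon value equals the maximum of $\phi$ on the critical one, and let $\tau_*$ be its label. By Theorem 1, every admissible model with the same data above some $T_0<T_*$ has this same CEP. We now determine what happens when the data change.

**Theorem 2.** *Let an admissible model have $\Delta=3$, an even potential, and a nondegenerate CEP as above. For each $Y\in\{T_c,\mu_c\}$ there are distributions $G_s,G_\chi$, supported in $T\ge T_*$, with the following property. Under every smooth variation of $(\kappa_N,\phi_s,V,Z)$ at fixed $\Delta$,*
$$
\delta Y=\int\frac{dT}T\Big[G_s(T)\,\delta\ln\frac{s(T)}{s_\infty}+G_\chi(T)\,\delta\ln\frac{\chi_2^B(T)}{s_\infty}\Big], \tag{4.2}
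$$
*where $s_\infty=\lim_{T\to\infty}s/T^3$. At large $T$ both kernels are smooth functions, and*
$$
|G_s(T)|\le C\,(T_*/T)^{7/4},\qquad |G_\chi(T)|\le C\,(T_*/T)^{3}. \tag{4.3}
$$

The potential of [1, 4] is even and has $\Delta=3$. Its gauge coupling has $Z'(0)\neq0$, which the theorem allows.

The idea of the proof is to write the measures $(k,j)$ of the critical black hole as a superposition of those at zero density. This leads to two Volterra equations, which we control as follows.

**Lemma 3.** *Let $K(\rho,\tau)$ be smooth for $\rho\ge\tau$. Suppose that $K$ and its $\tau$-derivatives are $O(e^{-\gamma'(\rho-\tau)})$, with $\gamma'>\gamma$. Suppose also that $K(\tau+\sigma,\tau)\to K_\infty(\sigma)$ as $\tau\to\infty$, and that $\int_0^\infty e^{\gamma\sigma}|K_\infty|\,d\sigma<1$. Let $f$ be a distribution supported in $[\tau_*,\infty)$ that is smooth and $O(e^{-\gamma\rho})$ at large $\rho$. Then*
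$$
g(\rho)=f(\rho)+\int_{-\infty}^\rho K(\rho,\tau)\,g(\tau)\,d\tau \tag{4.4}
$$
*has a solution with the same properties as $f$.*

*Proof.* On bounded intervals the Volterra resolvent kernel is smooth. So $g$ exists, has the stated support, and is smooth wherever $f$ is. By dominated convergence, for large $\tau_1$ there is $\eta<1$ such that $\int_{\tau_1}^\rho e^{\gamma(\rho-\tau)}|K|\,d\tau\le\eta$ for all $\rho$. The region $\tau<\tau_1$ contributes $O(e^{-\gamma\rho})$ to (4.4). Hence $M(\rho)=\sup_{[\tau_1,\rho]}e^{\gamma\tau}|g|$ obeys $M\le C+\eta M$, and is bounded. ∎

*Proof of Theorem 2.* **Step 1: reduction.** Changing $\kappa_N$ alone multiplies $s$, $\chi_2^B$ and $s_\infty$ by a common factor, and leaves $T_c,\mu_c$ fixed. Both sides of (4.2) then vanish, so by linearity we may keep $\kappa_N$ fixed.

Let $\hat\partial$ be the $s$-derivative at fixed $\mu$. The first law gives $\delta T|_{s,\mu}=\hat\partial\,\delta\epsilon$. The CEP persists by the implicit function theorem, and varying (4.1) gives
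$$
\delta\mu_c=-\frac{\hat\partial^2\delta\epsilon}{T_{s\mu}},\qquad \delta T_c=\hat\partial\,\delta\epsilon+T_\mu\,\delta\mu_c .
$$
Thus $\delta Y=\mathcal D\,\delta\epsilon$, where $\mathcal D$ is a differential operator, evaluated at the CEP, that annihilates constants. By Lemma 2,
$$
2\kappa_N^2\,\delta Y=\Lambda(\mathcal Dk,\mathcal Dj).
$$
The distributions $\mathcal Dk$ and $\mathcal Dj$ are supported in $\rho\ge\tau_*$ and are smooth at large $\rho$. We will find $G_0,G_1$ such that
$$
(\mathcal Dk,\mathcal Dj)=\int d\tau\,\big[G_0(\tau)\,(k,0)+G_1(\tau)\,(\partial_\omega k,\partial_\omega j)\big], \tag{4.5}
$$
with the integrand evaluated on the neutral black hole $\tau$.

**Step 2: decay near the boundary.** Put $x=4(\zeta-1)$ and $y=F-1-\phi^2/6$. Assign weights $1,2,4,5$ to $\phi,x,y,\omega$. For $\nu=1$ and even $V$, (2.3) gives
$$
\begin{gathered}
\dot x=-2x+O(\phi^2,x^2,y,\omega),\qquad \dot\omega=-(5+\tfrac32x)\,\omega,\\
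\dot y=-4\zeta y+\frac{\phi^2}6\Big(2-\zeta-\frac F\zeta\Big)+O(\phi^4,\phi\omega).
\end{gathered}
$$
Fix a small $\varepsilon>0$. All of $\phi^2,x,y,\omega$ decay at least at the rate $2-\varepsilon$. The equation for $\omega$ then gives the rate $5$, and the equation for $y$ gives $4-\varepsilon$. Hence a smooth function whose Taylor series starts at weight $w$ is $O(e^{-(w-\varepsilon)\sigma})$, uniformly in $\tau$. Differentiating the equations gives the same bound for parameter derivatives. On the charged family the bound holds with $\rho$ in place of $\sigma$.

**Step 3: the gauge sector.** For $\rho>\tau$ we have $\partial_\omega j=\phi_h(r_h/r)^6k$, which is of order $e^{3\tau}e^{-2\sigma}$. Apply $\partial_\rho+2$ to the second component of (4.5). This operator is injective on distributions that vanish for $\rho<\tau_*$. The result is (4.4), with
$$
g=G_1(\tau)\,\partial_\omega j(\tau,\tau),\qquad f=(\partial_\rho+2)\mathcal Dj,\qquad K=-\frac{(\partial_\rho+2)\,\partial_\omega j(\rho,\tau)}{\partial_\omega j(\tau,\tau)}. \tag{4.6}
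$$
The function $\partial_\rho\ln j+2$ starts at weight two, so $f$ and $K$ decay at the rate $4-\varepsilon$. Call the limiting kernel $K_Z$. Section 5 shows that $\int e^{3\sigma}|K_Z|\,d\sigma<1$. Lemma 3 with $\gamma=3$ then gives
$$
G_1=O(e^{-6\tau}). \tag{4.7}
$$

**Step 4: removal of the growing terms.** The density $k$ grows like $e^{4\rho}$, so the first component of (4.5) needs more care. Define the linear expressions
$$
\Pi=-\int_{-\infty}^\rho(V'k+W'j),\qquad \mathcal L(k,j)=\dot k-a\,k+\frac{b\,\Pi-W'(0)\,j}\phi ,
$$
where $a=5+a_1\phi^2+a_2\phi^4$ and $b=1+b_1\phi^2$. Wherever (2.4) holds, the scalar equation gives $\Pi=-r^5NF\phi'=\phi kF/\zeta^2$. There $\mathcal L=kR$, with
$$
R=4\zeta+\frac{\phi^2}{6\zeta}+\frac{\dot\zeta}\zeta-a+\frac{bF}{\zeta^2}-W'(0)\,\omega .
$$

We claim that $a_1,a_2,b_1$ can be chosen so that $R$ starts at weight six. By (2.3), its $\omega$-dependent part is
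$$
\omega\Big[\frac{\zeta^2W'}F-\frac{\zeta\phi W}{3F}-W'(0)\Big],
$$
which has weight at least six. The remainder is a smooth function of $(\phi^2,x,y)$. At $\phi=0$ it equals
$$
R_0=4\zeta+\frac{\zeta(4-3\zeta)}F+\frac F{\zeta^2}-6 .
$$
We have $\partial_FR_0=0$ at $\zeta=F=1$, and
$$
R_0\big|_{F=1}=-\frac{(\zeta-1)^3(3\zeta+1)}{\zeta^2}.
$$
So the monomials $1,x,x^2,y$ are absent. The only others of weight below six are $\phi^2x$, $\phi^2$ and $\phi^4$. Since $F/\zeta^2=1-x/2+\cdots$, the first is removed by $b_1$. The other two are then removed by $a_1$ and $a_2$. This proves the claim.

**Step 5: the potential sector.** Apply $\mathcal L$ to (4.5). No information is lost: the second components already agree, and $\mathcal L(k,0)=0$ is a regular linear system for $(k,\Pi)$ with zero initial data.

On the neutral black hole $\tau$, the jump of $k$ at the horizon gives $\mathcal L=k(\tau,\tau)\,\delta(\rho-\tau)+kR$. We obtain (4.4) again, now with
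$$
\begin{gathered}
g=G_0(\tau)\,k(\tau,\tau),\qquad K=-\frac{(kR)(\rho,\tau)}{k(\tau,\tau)},\\
f=\mathcal D\mathcal L(k,j)-\int G_1\,\partial_\omega\mathcal L(k,j)\,d\tau .
\end{gathered}\tag{4.8}
$$
By Step 4, $K$ and the first term of $f$ decay at the rate $2-\varepsilon$. Also
$$
\partial_\omega\mathcal L=O(e^{4\tau})\,\delta(\rho-\tau)+O\big(e^{4\tau}e^{-(2-\varepsilon)\sigma}\big).
$$
By (4.7), the second term of $f$ therefore decays at that rate too.

Call the limiting kernel $K_V$. Section 5 shows that $\int e^{7\sigma/4}|K_V|\,d\sigma<1$. Lemma 3 with $\gamma=7/4$ gives $G_0=O(e^{-(4+7/4)\tau})$, and (4.5) is established.

**Step 6: return to the data.** Multiply the first component of (4.5) by $e^{-4\rho}$ and let $\rho\to\infty$. By (2.4), (2.5) and dominated convergence, $\int G_0\,d\tau=0$. Hence $\Gamma(\tau)=\int_{-\infty}^\tau G_0$ is also $O(e^{-(4+7/4)\tau})$. Integrating by parts replaces $G_0k$ by $-\Gamma\,\partial_\tau k$ in (4.5).

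Now apply $\Lambda$. It commutes with the $\tau$-integral, because $|\partial k|\le Ce^{2\tau+2\rho}$, $|\partial_\omega j|\le Ce^{3\tau-2\sigma}$ and $\delta V=O(e^{-3\rho})$. Lemma 2 gives
$$
\delta Y=\int d\tau\Big[(G_1\,\partial_\omega s-\Gamma\,\partial_\tau s)\,T\;\delta\ln T\big|_s-\frac{G_1\,\partial_\omega(n^2)}{2\chi}\;\delta\ln\chi\big|_s\Big]. \tag{4.9}
$$
Here $T\partial_\tau s$ and $T\partial_\omega s$ are $O(e^{4\tau})$, while $\partial_\omega(n^2)/\chi=O(e^{3\tau})$. The two coefficients in (4.9) are thus $O(e^{-7\tau/4})$ and $O(e^{-3\tau})$.

Finally,
$$
\delta\ln T\big|_s=-c_s^2\,\delta\ln s\big|_T,\qquad \delta\ln\chi\big|_s=\delta\ln\chi_2^B\big|_T+\frac{d\ln\chi}{d\ln T}\,\delta\ln T\big|_s ,
$$
and the coefficients in these relations are bounded. Since $Te^{-\tau}$ and $d\ln T/d\tau$ have positive limits, (4.9) becomes (4.2) with the bounds (4.3). ∎

Every smooth variation of the data that vanishes above some temperature comes from a variation of the model. Indeed, (3.1) and the $\tau$-derivative of (2.2) are then regular Volterra equations for $\delta V$ and $\delta W$. So the kernels in (4.2) are unique.

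**Corollary.** *Under the hypotheses of Theorem 2, let the data vary only at $T\ge T_1$, with $T_1$ large. Then*
$$
\big|\delta Y-\mathcal A\,\delta\ln s_\infty\big|\le C\Big[\Big(\frac{T_*}{T_1}\Big)^{7/4}\sup\Big|\frac{\delta s}s\Big|+\Big(\frac{T_*}{T_1}\Big)^{3}\sup\Big|\frac{\delta\chi_2^B}{\chi_2^B}\Big|\Big],
$$
*where $\mathcal A=-\int(G_s+G_\chi)\,d\ln T$. Neither $\mathcal A$ nor $C$ depends on $T_1$ or on the variation.*

This follows by inserting (4.3) into (4.2).

## 5 High-temperature limit of the kernels

The kernels $K_V$ and $K_Z$ are built from the probe solution, so they are the same for all models with $\Delta=3$.

**Lemma 4.** *Both kernels are positive, and*
$$
\int_0^\infty e^{7\sigma/4}K_V\,d\sigma\le\frac49e^{2/3}<0.87,\qquad \int_0^\infty e^{3\sigma}K_Z\,d\sigma\le\frac{43}{48}.
$$

*Proof.* Put $E=4+x=4\zeta$ and $H=4-3x$. At $\phi=\omega=0$, (2.3) reads
$$
\dot F=E(1-F),\qquad \dot x=-E+\frac{E^2H}{16F},\qquad \dot X=EX .
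$$
Regularity at the horizon gives $x(0)=4/3$ and $\dot x(0)=-8/3$.

Define $c$, $\beta$ and $J$ by
$$
\dot x=-2x-cx^2,\qquad c=\beta H,\qquad J=4-x-cx^2 .
$$
Since $c(0)=0$ and $H$ has a simple zero at $\sigma=0$, the function $\beta$ is regular there. The equation for $x$ says that $F=E^2H/(16J)$. Inserting this in the equation for $F$ gives
$$
Ex^2\dot c=E(2x+cx^2)(1+2cx)-J\big[x(2+x)+\beta x^2(20+9x)\big].
$$
With $\dot c=H\dot\beta+3\beta(2x+cx^2)$, this simplifies to
$$
EH\dot\beta=x\big[1-\beta(72+14x+3x^2)+8\beta^2H(4-x)\big]. \tag{5.1}
$$

At the horizon, (5.1) forces $\beta=1/96$. While $0<\beta<1/64$, the function $x$ decreases and stays in $(0,4/3)$. In this range the bracket in (5.1) equals $1$ at $\beta=0$. At $\beta=1/64$ it is at most $1-\frac98+\frac1{32}<0$. So $\beta$ never leaves $(0,1/64)$, and
$$
0\le c\le\tfrac1{16},\qquad 0<x\le\tfrac43e^{-2\sigma}. \tag{5.2}
$$
Since $\ln(Xe^{-4\sigma})=\int_x^{4/3}dx/(2+cx)$, we also get
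$$
\tfrac{12}{25}\big(\tfrac43-x\big)\le\ln(Xe^{-4\sigma})\le\tfrac12\big(\tfrac43-x\big). \tag{5.3}
$$

*The kernel $K_V$.* We have $k/k(\tau,\tau)=\frac3{16}XE$ and
$$
R_0=x-2+\frac JE+\frac HJ=-\frac{x^3\,[1+c(1-c)x]}{EJ}.
$$
By (5.2) and (5.3),
$$
0<K_V=\frac{3Xx^3\,[1+c(1-c)x]}{16J}\le\frac{e^{2/3}}9\,e^{-2\sigma}\cdot e^{-x/2}\,\frac{1+x/16}{1-13x/48}.
$$
For $x\le4/3$, the logarithm of the factor after the dot is at most $x\,(-\frac12+\frac1{16}+\frac{39}{92})<0$. Hence $K_V\le\frac19e^{2/3}e^{-2\sigma}$, which gives the first bound.

*The kernel $K_Z$.* The ratio $\partial_\omega j/\partial_\omega j(\tau,\tau)$ equals $\frac3{16}X^{-1/2}E$. Therefore
$$
0<K_Z=\frac34X^{-1/2}x\Big[1+\frac{(1+2c)x}8\Big]\le e^{-4\sigma}\Big(1+\frac{9x}{64}\Big)e^{-\frac6{25}(\frac43-x)} .
$$
The function of $x$ on the right is convex. It is below $3/4$ at $x=0$ and equals $19/16$ at $x=4/3$. Bounding it by its chord and using (5.2) gives
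$$
K_Z\le\tfrac34e^{-4\sigma}+\tfrac7{16}e^{-6\sigma}.
$$
The second integral is thus at most $\frac34+\frac7{48}=\frac{43}{48}$. ∎

## 6 Conclusion and discussion

Within the admissible EMD class, the CEP is a functional of the two zero-density observables $s(T)$ and $\chi_2^B(T)$. A disagreement between two such models about the CEP must come from a difference in these functions, inside or outside the fitted window. The choice of parameterization carries no further freedom.

The dependence on the data divides by temperature. Data below $T_*$ have no effect. For $\Delta=3$ and even $V$, data far above $T_*$ are suppressed by the powers in (4.3), however rapidly the change varies with temperature. This establishes the high-temperature insensitivity proposed in [1], at first order and for the whole class, with one qualification.

The qualification is $s_\infty=2\pi^4/\kappa_N^2$. Its coefficient $\mathcal A$ carries no suppression factor, and we have no argument that it vanishes. Lattice data on a finite window do not fix $s_\infty$. The fit of [1] has $s_\infty=\pi^3/1.76\approx17.6$, whereas a free gas of gluons and three flavors has $19\pi^2/9\approx20.8$. The remaining test of high-temperature robustness is therefore to vary this one number while holding the data in the lattice window fixed.

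The results have the following limits.

- Theorem 1 concerns exact data, and Theorem 2 concerns first-order variations. The range of validity of the first-order approximation need not be uniform in $T_1$.
- We have done no numerical work. Admissibility and the conditions on the critical black hole are hypotheses for any given fit, and we give no values for $T_*$, $\mathcal A$ or $C$. Given the background solutions, the kernels follow from the linear equations (4.6), (4.8) and (4.9) without refitting.
- The theorems assume one action for all states. They do not cover constructions that prescribe the warp factor and let the reconstructed potential depend on the state.
- The CEP is treated as a local feature of a homogeneous branch. Competing phases and flavor structure can change the phase diagram [15], and are not addressed here.
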